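\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Range Summary Queries for 3D Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate quantile and heavy hitter queries on $n$ weighted or colored points in $\R^3$. A query is a halfspace $h$, and the answer describes the weights or colors of the $k$ points in $h$ up to an additive error of $\eps k$. For a fixed $\eps$, Afshani, Cheng, Basu Roy and Wei (ICALP 2023) answered heavy hitter queries in $O(\log n+1/\eps)$ time with $O(n\log_w\frac1\eps)$ space, where $w=\Theta(\log n)$ is the word size. Their quantile structure loses a further factor of $\log^2\frac1\eps$ in both the space and the $1/\eps$ term. They left the optimal bounds open.

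We obtain the optimal bounds for both problems in the same model: $O(n)$ space and $O(\log n+1/\eps)$ worst-case query time. Moreover, $\eps$ need not be known in advance. A single linear-space structure answers both kinds of queries for every $\eps$ supplied with the query. The same bounds follow for halfplanes, disks and 3D dominance ranges.
\end{abstract}

\section{Introduction}

A range searching structure usually returns either one number, such as a count or a maximum, or all the points in the query range. Neither is suitable if we want to know how some attribute is distributed in the range. Suppose that the points are air quality sensors and the query is a disk around a school. The average reading can hide a large group of high readings, while the list of all readings may be far too long. The percentiles of the readings answer the question, and their number does not depend on how many sensors the disk contains. A range summary query asks for such a description, ideally in time proportional to its size.

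\para{Quantile summaries.}
The $\delta$-quantile of $u_1\le\dots\le u_k$ is $u_{\lfloor\delta k\rfloor}$, where an index below $1$ is read as $1$ and an index above $k$ as $k$. Let $1/\eps$ be a positive integer. An \emph{approximate quantile summary} (AQS) has one value for each $i=0,\dots,1/\eps$, and this value lies between the $(i-1)\eps$-quantile and the $(i+1)\eps$-quantile. As in~\cite{ACBW}, it need not be one of $u_1,\dots,u_k$.

\subsection{Problem Definition, Previous Work, and Related Results}

\begin{problem}[Approximate quantile summaries]
Store a set $P$ of $n$ points with weights from a totally ordered universe so that, given a halfspace $h$ and a parameter $\eps$, we can return an AQS of the weights in $P\cap h$.
\end{problem}

\para{Heavy hitter summaries.}
An \emph{approximate heavy hitter summary} (AHHS) of $k$ colored points is a list of colors that includes every color of frequency at least $\eps k$. Each listed color comes with its frequency, up to an additive error of $\eps k$.

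\begin{problem}[Approximate heavy hitter summaries]
Store a set $P$ of $n$ colored points so that, given a halfspace $h$ and a parameter $\eps$, we can return an AHHS of $P\cap h$.
\end{problem}

Both answers can have size $\Omega(1/\eps)$. The goal is therefore linear space and $O(\log n+1/\eps)$ time, which is the cost of one search plus the cost of writing the answer.

\subsubsection{Previous Results}

Wei and Yi~\cite{WY} reached this goal in one dimension. In higher dimensions one can merge the summaries of canonical subsets~\cite{merge}, which for 3D halfspaces multiplies $1/\eps$ by a power of $n$. One can also sample from the range~\cite{AW}, which takes $\Omega(1/\eps^2)$ samples and may fail.

The closest work is by Afshani, Cheng, Basu Roy and Wei~\cite{ACBW}, who fix $\eps$ during preprocessing. They reached the goal for 3D dominance ranges, and for halfspaces they proved the bounds in Table~\ref{tab}. They asked whether heavy hitter queries can be supported in linear space, and they left open the removal of the extra factors for quantiles. We know of no later improvement, even for halfplanes.

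\para{Type-2 Color Counting.}
This is the problem of computing the exact frequency of every color in a range. Afshani et al.~\cite{ACBW} solve it for simplices by storing packed frequency vectors in a partition tree. Glazenburg and Staals~\cite{GS} give recent output-sensitive results for orthogonal ranges. We will need a variant that uses much less than one word per point.

\para{The Model of Computation.}
We use the model of~\cite{ACBW}, a real RAM with additional integer registers of $w=\Theta(\log n)$ bits. Nonstandard integer operations are implemented by tables of size $o(n)$. Real registers hold only geometric data, and we never pack information into them. We make the usual assumption that $P$ is in general position. We do not analyze the preprocessing time.

\subsection{Our Contributions}

\begin{theorem}\label{thm:main}
A set of $n$ weighted or colored points in $\R^3$ can be stored in $O(n)$ words so that, given any halfspace $h$ and any $\eps$, an AQS or an AHHS of the points in $h$ is returned in $O(\log n+1/\eps)$ worst-case time. The query algorithm is deterministic.
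\end{theorem}

Halfplanes are a special case. Disks reduce to halfspaces by lifting, and so do 3D dominance ranges by the transformation in~\cite{CLP}. The theorem therefore covers these ranges too.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Query} & \textbf{Space} & \textbf{Query time} & \textbf{Choice of $\eps$} & \textbf{Source}\\
\hline
2D AHHS & $O(n\log\log_w\frac1\eps)$ & $O(\log n+\frac1\eps)$ & fixed & \cite{ACBW}\\
3D AHHS & $O(n\log_w\frac1\eps)$ & $O(\log n+\frac1\eps)$ & fixed & \cite{ACBW}\\
2D AQS & $O(n\log^2\frac1\eps\,\log\log_w\frac1\eps)$ & $O(\log n+\frac1\eps\log^2\frac1\eps)$ & fixed & \cite{ACBW}\\
3D AQS & $O(n\log^2\frac1\eps\,\log_w\frac1\eps)$ & $O(\log n+\frac1\eps\log^2\frac1\eps)$ & fixed & \cite{ACBW}\\
\hline
All four & $O(n)$ & $O(\log n+\frac1\eps)$ & at query time & \textbf{New}\\
\hline
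\end{tabular}
\caption{Summary queries for halfspaces.}\label{tab}
\end{table}

We keep several ingredients of~\cite{ACBW}: shallow cuttings spaced by a power of $w$, a binary hierarchy on the weights, approximations whose precision depends on the size of the set, and packed frequency vectors. A shallow cutting reduces a query to estimating prefix counts in a list sorted by weight, with error $t\approx\eps k$. A block of $s$ consecutive points can be counted to this precision in about $s/t$ time, using an approximation of size $(s/t)^{3/2}$. There are two obstacles. Each of the logarithmically many block sizes uses up the whole time budget. Also, when $s\approx t^3$ the approximation is as large as the block, so it costs a word per point for every cutting and every $t$.

We overcome them in three steps.
\begin{enumerate}
\item Blocks much smaller than $t^3$ have small approximations, which leaves room for faster counting structures. The times, the errors and the sizes then all form convergent series (Section~\ref{sec:ranks}).
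\item For blocks of size near $t^3$ we store only $O(\log w)$ bits per point and no pointers to points. A point is recovered slowly, by inverting a permutation, but a query has to recover very few points (Section~\ref{sec:type2}).
\item To support all $t$ at once we use halfspace depth. A point has depth comparable to the level of a cutting for only $O(1)$ of our cuttings. In the others it is shallow, and shallow points admit partitions with a smaller crossing number (Section~\ref{sec:main}).
\end{enumerate}
Function inversion was used for geometric searching by Aronov et al.~\cite{ACDI}, and splitting a point set by depth appears in~\cite{HS,SZ}. Our constant factors are very large, and we have not tried to reduce them.

\section{Preliminaries}

We assume that $n$ exceeds a large constant. Since $w$ matters only up to a constant factor, we choose a power of two $\Lambda$ and put
\[
w=\Lambda^{120}=\Theta(\log n),\qquad G=\Lambda^2=w^{1/60}.
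\]
The notation $\Ot$ hides powers of $\log w$. Colors are treated as weights. We break ties arbitrarily and name each point by its rank in weight order. A global array gives the coordinates and the weight of a named point.

\subsection{Shallow Cuttings and Approximate Range Counting}

The \emph{level} of a point with respect to a set of planes is the number of planes that pass through or below it.

\begin{lemma}[Shallow cuttings~\cite{Mat92,CT}]\label{lem:cut}
For $N$ planes in $\R^3$ and $k\ge1$, there are $O(1+N/k)$ interior-disjoint vertical prisms of constant complexity, unbounded from below, that cover all points of level at most $k$. Each prism meets $O(k)$ planes. With $O(1+N/k)$ words, the prism containing such a point can be found in $O(\log N)$ time.
\end{lemma}

\begin{lemma}[Approximate counting~\cite{AHZ}]\label{lem:approxcount}
With $O(n)$ words, $|P\cap h|$ can be approximated within a factor of $2$ in $O(\log n)$ time.
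\end{lemma}

We build six copies of our structure, one for each signed coordinate direction. We may then assume that $h$ has the form $z\le q_1x+q_2y+q_3$ with $|q_1|,|q_2|\le1$. In the dual, $h$ is the point $q=(q_1,q_2,q_3)$, and $P(q):=P\cap h$ consists of the points whose planes pass through or below $q$. Lowering $q$ if necessary, we may assume that it lies in a column $\Omega=[-1,1]^2\times(-\infty,z_0]$ whose top is above all the planes.

A \emph{cell} is a convex polyhedron in $\Omega$ that has $O(1)$ facets and is closed under moving downward. Clipping the prisms of Lemma~\ref{lem:cut} to $\Omega$ gives cells, which form a \emph{$k$-shallow cutting}. The \emph{conflict list} $L(\Delta)$ of a cell $\Delta$ consists of the points whose planes meet $\Delta$, sorted by weight. A plane that passes through or below some point of $\Delta$ passes through or below a vertex of $\Delta$. Hence
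\begin{equation}\label{eq:cover}
P(q)\subseteq L(\Delta)=\bigcup_{v\text{ vertex of }\Delta}P(v)\qquad\text{for all }q\in\Delta.
\end{equation}

\subsection{Approximations and Partitions}

\begin{lemma}[Approximations~\cite{Mat95}]\label{lem:sample}
Let $a\le s$ be powers of two. Every set $B$ of $s$ points in $\R^3$ has a subset $A$ of exactly $a$ points such that, for every halfspace $h$,
\[
\Bigl|\frac sa|A\cap h|-|B\cap h|\Bigr|=O(s/a^{2/3}).
\]
\end{lemma}

This is the usual consequence of Matou\v{s}ek's $O(N^{1/3})$ discrepancy bound for $N$ points. The whole set is a range, so the coloring can be made balanced. Halving repeatedly gives a total error of $O\bigl(\sum_{2^j<s/a}2^j(s/2^j)^{1/3}\bigr)$.

\begin{lemma}[Chan's partition tree~\cite{Chan}]\label{lem:chan}
There is a constant $\beta>1$ such that any $N$ points in $\R^3$ admit a tree of nested simplices with constant degree and the following properties. For $\beta^j=O(N)$, depth $j$ has at most $\beta^j$ disjoint simplices. They cover the points, each contains $O(N/\beta^j)$ points, and any plane crosses $O(\beta^{2j/3}+\log^{O(1)}N)$ of them.
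\end{lemma}

Points on common boundaries of these simplices are assigned by a fixed tie-breaking rule. The \emph{depth} of a point in a set is the smallest number of points of the set in a closed halfspace that contains it.

\begin{lemma}[Sharir and Zaban~\cite{SZ}]\label{lem:sz}
A set of $N$ points in $\R^3$, all of depth at most $k$, can be partitioned into $O(r)$ parts of at most $2k$ points, where $r=2+N/k$. Each part is enclosed in a simplex, and any plane crosses $O(\sqrt r\log r)$ of these simplices.
\end{lemma}

\subsection{Succinct Data Structures}

\begin{lemma}\label{lem:succ}
The following hold for universes of size $O(n)$, each with $O(1)$ additional words.
\begin{enumerate}
\item[(a)] A subset of $[U]$ of size $a$ can be stored in $O(a\log(2+U/a))$ bits so that its $i$-th element is found in $O(1)$ time~\cite{RRR}.
\item[(b)] For a set of $a$ integers there is a monotone minimal perfect hash function of $O(a\log w)$ bits. It maps each member to its rank in the set in $O(1)$ time~\cite{BBPV}.
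\item[(c)] If a permutation of $[N]$ can be evaluated in time $T$, then with $O(N)$ extra bits its inverse can be evaluated in time $O(wT)$ (\cite{Hellman}, \cite[Theorem 3.1]{MRRR}).
\end{enumerate}
\end{lemma}

A sequence of points is \emph{accessible} if its $i$-th point can be retrieved in $O(w^2)$ time, using data whose space is counted elsewhere. A subsequence of an accessible sequence becomes accessible once we store its indices by part (a).

\section{Type-2 Color Counting with Few Bits}\label{sec:type2}

All point sets in this section have at most $n$ points. Given an ordering of a set, its \emph{$\sigma$-runs} are obtained by cutting the ordering after every $\sigma$ points. The last run may be shorter.

\begin{lemma}\label{lem:order}
There is an integer constant $C\ge1$ with the following property. For any set $A$ of $N$ points and any $\sigma_0\ge G$, there are an ordering of $A$, called the geometric order, and a structure of $O(1+N/\sigma_0)$ words such that the following hold.
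\begin{enumerate}
\item[(a)] Let $\sigma\ge\sigma_0$ and $\mu(\sigma)=1+(N/\sigma)^{2/3}\log^C\sigma$. Given $h$, in $O(\mu(\sigma))$ time we can divide the sequence of $\sigma$-runs into $O(\mu(\sigma))$ pieces. Each piece is a stretch of runs inside $h$, a stretch of runs disjoint from $h$, or a single run, which we call open.
\item[(b)] Suppose that $\sigma_0=w$ and that $A$ is given as an accessible sequence. With $O(N\log w)$ more bits, the point at any position of the geometric order, and its index in the given sequence, can be found in $O(w^3)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the tree of Lemma~\ref{lem:chan} down to the first depth $j$ with $N/\beta^j\le\sigma_0$, and order the points leaf by leaf. Each node stores its simplex and its interval of positions.

For (a), we may assume $N>\sigma$. Descend to the first depth with $N/\beta^j\le\sigma$, expanding only simplices that are neither inside $h$ nor disjoint from it. These are all crossed by a slight translate of the boundary of $h$. So for a suitable $C$ we visit $O((N/\sigma)^{2/3}+\log^CN)$ nodes. This is $O(\mu(\sigma))$ because $\log N=\log\sigma+\log(N/\sigma)$. The nodes where we stop partition the order into intervals, each of which is inside $h$, disjoint from $h$, or of length $O(\sigma)$. Declare a run open unless it lies in a single interval of one of the first two kinds. Each interval accounts for $O(1)$ open runs.

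For (b), store for each index the offset of its point within its leaf, which takes $O(\log w)$ bits. Given an index, we retrieve the point, descend to its leaf and add the offset. This evaluates the permutation from indices to geometric positions in $O(w^2)$ time. Invert it by Lemma~\ref{lem:succ}(c).
\end{proof}

\subsection{Points Stored Explicitly}

Handling small subproblems by tables is a known way to speed up range counting~\cite{CZ,Wang}. We use the following form.

\begin{lemma}\label{lem:table}
For an array of at most $b$ points there is a table of $O(b^8)$ bits with which, given $h$, we find in $O(\log b)$ time a record holding the number of points in $h$ and the bit vector that marks them.
\end{lemma}

\begin{proof}
Apply the slab method~\cite{DL} to the dual planes. Project their $O(b^2)$ intersection lines onto the horizontal plane. The crossings of the projected lines, together with any lines of constant first coordinate, define $O(b^4)$ slabs. Within a slab the lines are sorted, and over the region between two consecutive lines the planes are sorted. Three binary searches thus determine the planes through or below $q$, with $O(b^7)$ possible outcomes. Every search key is computed from at most four points, so it is stored as $O(\log b)$ bits of indices into the array. Each outcome has a record of $O(b)$ bits.
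\end{proof}

\begin{lemma}\label{lem:explicit}
For $b\ge G$, a set of $N$ points can be stored in $O(N(1+b^8/w))$ words so that the points in $h$ are counted in $O(\log b+N^{2/3}/\sqrt b)$ time.
\end{lemma}

\begin{proof}
Store the points in geometric order with $\sigma_0=b$, and build Lemma~\ref{lem:table} for every $b$-run. A stretch inside $h$ contributes its length, and an open run is counted with its table. The time is $O(\mu(b)\log b)$.
\end{proof}

\subsection{Points That Are Only Accessible}

The \emph{frequency vector} of a colored set lists the number of points of each color. Our first structure is slow, but most of it is shared between colorings.

\begin{lemma}\label{lem:slow}
Let $A$ be an accessible sequence of $N$ points. After storing $O(N\log w)$ bits and $O(1)$ words once, we can handle any coloring with $F\le n$ colors, in which the color is computable from the index in $O(1)$ time, using $O(F+N/w^2)$ further words. The frequency vector of $A\cap h$ is computed in time
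\[
O\bigl(w^5F+w^{C+4}N^{2/3}F^{1/3}\bigr).
\]
\end{lemma}

\begin{proof}
The shared part is Lemma~\ref{lem:order} with $\sigma_0=w$. For a coloring, let $\sigma=Fw^2$, and store the frequency vector of each prefix of the geometric order that ends with a $\sigma$-run. A stretch inside $h$ is handled by subtracting two vectors. An open run is handled by retrieving and testing all its points. Each of the $O(\mu(\sigma))$ pieces costs $O(\sigma w^3)=O(Fw^5)$ time, and $\log\sigma=O(w)$.
\end{proof}

The second structure handles one coloring and is faster than a plain partition tree, although it cannot point to its points.

\begin{lemma}\label{lem:fast}
Let $A$ be an accessible sequence made of $F\ge w^{11}$ consecutive blocks of $a$ points each. With $O(aF\log w)$ bits, the number of points of $h$ in every block can be computed in $O(F+Fa^{2/3}/G^4)$ total time. If $a=1$, the answer can be produced as a packed bit vector in $O(F/G^4)$ time.
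\end{lemma}

\begin{proof}
Regard the blocks as colors. We split them into batches and treat each batch separately, so we may assume $w^{11}\le F<2w^{11}$. Put
\[
N=aF,\quad W=Fa^{2/3},\quad g=w^{2/3},\quad \sigma_1=w^{12},\quad\sigma_2=w^{43/4},\quad\sigma_3=w.
\]
The three run lengths are powers of two, so their runs are nested.

\para{The data structure.}
Build Lemma~\ref{lem:order}, including part (b), with $\sigma_0=w$. Divide the colors into \emph{chunks} of $g$ colors. Store the following.
\begin{enumerate}
\item If $N>\sigma_1$, the frequency vector of each prefix that ends with a $\sigma_1$-run.
\item For each $\sigma_2$-run and each chunk, the list of colors of that chunk that occur in the run, with repetitions, and the length of this list.
\item The color of each point, in geometric order.
\end{enumerate}
The first item takes $O(NF/\sigma_1)=O(N/w)$ words. A color or a length takes $O(\log w)$ bits, and $F/g=O(\sigma_2)$. So the other two items take $O(N\log w)$ bits.

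For each chunk the query keeps one word with $g$ counters of $O(\log w)$ bits. A universal table converts up to $g$ list entries into such a word, which we add to the counters in $O(1)$ time. After every $g$ additions to a word, and at the end, we move its contents to full-size counters in $O(g)$ time. No packed counter exceeds $g^2$. Apart from $O(F)$ time in total, adding the colors of a $\sigma_2$-run thus costs $O(F/g+\sigma_2/g)=O(F/g)$ amortized time.

\para{The query algorithm.}
We apply Lemma~\ref{lem:order}(a) with $\sigma_1$, $\sigma_2$ and $\sigma_3$ in turn. Each round considers only the runs inside those left open by the previous round. It adds the runs inside $h$ and discards those disjoint from $h$, using the corresponding stored item. A fourth round retrieves and tests the points that remain. If $N\le\sigma_1$, the first round simply leaves everything open.

\para{Query time.}
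For each of the three lengths $\sigma$, the number of points in open $\sigma$-runs is
\[
O(\min\{N,\sigma\mu(\sigma)\})=\Ot(N^{2/3}\sigma^{1/3})=\Ot\bigl(W(\sigma/F)^{1/3}\bigr).
\]
So the three rounds leave $\Ot(Ww^{1/3})$, $\Ot(Ww^{-1/12})$ and $\Ot(Ww^{-10/3})$ points, respectively. The costs are as follows.
\begin{itemize}
\item Round 1 spends $O(F)$ time per piece, which is $\Ot(F(N/\sigma_1)^{2/3})=\Ot(Ww^{-2/3})$ in total.
\item Round 2 handles $\Ot(Ww^{1/3}/\sigma_2)$ runs in $O(F/g)$ time each. As $F/\sigma_2=O(w^{1/4})$, this is $\Ot(Ww^{1/3+1/4-2/3})=\Ot(Ww^{-1/12})$.
\item Round 3 spends $O(1)$ time on each of $\Ot(Ww^{-1/12})$ points.
\item Round 4 spends $O(w^3)$ time on each of $\Ot(Ww^{-10/3})$ points.
\end{itemize}
Computing the pieces fits within these bounds. Since $G^4=w^{1/15}$, the total is $O(F+W/G^4)$.

If $a=1$, then $N<\sigma_1$ and every count is $0$ or $1$. We use one-bit counters throughout and never unpack them. The term $F$ then becomes $F/g$.
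\end{proof}

\section{Estimating Ranks in a Conflict List}\label{sec:ranks}

Let $L$ be a list of $K$ points, and let $r_h(x)$ be the number of points of $h$ among its first $x$ points. Let $t\ge1$ be a power of $\Lambda$. A \emph{$t$-estimator} is a structure that, given $h$, spends $O(K/(tG)+\log n)$ time on preparation. After that it returns $r_h(x)$ for any $x$, with additive error $O(t)$, in $O(1)$ time. For $t>K$ it can always return $0$.

A \emph{local} $t$-estimator returns $r_h(x)-r_h(x')$ instead, where $x'$ is the largest multiple of
\[
s_{\rm loc}=t^3/w^8
\]
that does not exceed $x$.

\begin{lemma}\label{lem:est}\leavevmode
\begin{enumerate}
\item[(a)] The $t$-estimators for all $t$ together can be stored in $O(K)$ words.
\item[(b)] If $L$ is accessible and $K\ge w^{12}t^3$, a $t$-estimator can be stored in $O(K\log w)$ bits.
\item[(c)] If $w^5\le t\le K$, a local $t$-estimator can be stored in $O(K/w^2)$ words.
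\end{enumerate}
\end{lemma}

The rest of this section proves the lemma.

\subsection{The Data Structure and the Query Algorithm}

Put $s_{\min}=tG^2$ and $s_{\max}=\max\{t^3,s_{\min}\}$. A \emph{scale} is a power of two $s$ with $s_{\min}\le s\le s_{\max}$. Its \emph{index} is the integer $i$ with $2^i=\max\{1,t^3/s\}$. Different scales have different indices, and $s_{\max}$ has index $0$.

At scale $s$, cut $L$ into $\lfloor K/s\rfloor$ \emph{blocks} of $s$ consecutive points and ignore the remainder. From each block take a sample by Lemma~\ref{lem:sample}. Its size $a_s$ is the smallest power of two that is at least $((i+1)^2s/t)^{3/2}$, or $s$ if that is smaller. Then
\begin{equation}\label{eq:as}
a_s^{2/3}=O\bigl((i+1)^2s/t\bigr),\qquad a_s/s=O\bigl((i+1)^32^{-i/2}\bigr).
\end{equation}
Counting the sample points in $h$ gives the count of the block with error $O(t/(i+1)^2)$. At index $0$ we have $(s/t)^{3/2}\ge s$, so the sample is the whole block and there is no error.

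Also cut $L$ into $\lfloor K/t\rfloor$ \emph{groups} of $t$ consecutive points, and take a sample of $\min\{t,G^3\}$ points from each. It gives the count of the group with error $O(t/G^2)$. Let $A_0$ be the concatenation of these samples. We have $|A_0|\le K\min\{1,G^3/t\}$.

\para{The query algorithm.}
During the preparation we count the sample points in $h$ for every block, and we compute the bit vector that marks the points of $A_0$ in $h$.

A prefix whose length is a multiple of $s_{\min}$ is a disjoint union of blocks of scale $s_{\max}$ and at most one block of each smaller scale. Its estimate is the sum of the estimates of these blocks. Each such sum is an earlier sum plus one block, so we compute them all in $O(1+K/s_{\min})$ time. We also compute the number of ones before every $G^5$-th position of the bit vector. By table lookup we can then count the ones in any interval in $O(1)$ time.

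Given $x$, we take the estimate for the largest multiple of $s_{\min}$ not exceeding $x$. To this we add the estimate for the complete groups between that position and $x$. All groups have the same sampling rate, so one count on the bit vector suffices.

\para{Correctness.}
The blocks contribute an error of $\sum_{i\ge1}O(t/(i+1)^2)=O(t)$. There are fewer than $G^2$ groups, each with error $O(t/G^2)$. The last incomplete group has fewer than $t$ points. The total error is $O(t)$.

For a local estimator we keep only $A_0$ and the scales below $s_{\rm loc}$, and we restart the sums at each multiple of $s_{\rm loc}$. Here $t\ge w^5$ ensures that $s_{\rm loc}\ge s_{\min}$.

\subsection{Analysis}

Each scale, and also $A_0$, can be implemented in two ways.

\para{Explicit implementation.}
At a scale of index $i$, store each sample in the structure of Lemma~\ref{lem:explicit} with $b=G^2(i+1)^8$. Since $G^{16}\le w$, the second bound in~\eqref{eq:as} shows that the scale takes
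\begin{equation}\label{eq:scale}
O\bigl(K(i+1)^{67}2^{-i/2}\bigr)=O(K2^{-i/4})
\end{equation}
words. Since $i=O(w)$, the first bound shows that counting in all its blocks takes time
\[
O\Bigl(\frac Ks\log w+\frac K{tG(i+1)^2}\Bigr).
\]
Summed over all scales, this is $O(K\log w/(tG^2)+K/(tG))=O(K/(tG))$.

For $A_0$, apply Lemma~\ref{lem:table} to every $G^5$ consecutive points. Each table fits in $O(1)$ words, so the space is $O(|A_0|)$ words. The bit vector is computed in $O((1+|A_0|/G^5)\log G)=O(\log w+K/(tG))$ time.

\para{Succinct implementation.}
Suppose that $L$ is accessible and $K\ge w^{12}t^3$. As $s_{\max}\le wt^3$, every scale has at least $w^{11}$ blocks, and $|A_0|\ge w^{11}$. For each scale of index $i\le8\log_2w$, store the indices of the sample points in $O(K)$ bits and apply Lemma~\ref{lem:fast} to the concatenated samples. By~\eqref{eq:as} these samples have total size $O(K)$ over all scales. So the space is $O(K\log w)$ bits. The time for one scale is $O(K/s+(i+1)^2K/(tG^4))$, which sums to $O(K/(tG))$.

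For $A_0$, use Lemma~\ref{lem:fast} with $a=1$. This takes $O(K\log w)$ bits and $O(|A_0|/G^4)=O(K/(tG))$ time.

\para{Space Usage.}
By~\eqref{eq:scale}, the explicit scales of index greater than $8\log_2w$ take $O(K/w^2)$ words together. Adding the succinct implementation of everything else proves (b). The scales below $s_{\rm loc}$ are exactly those of index greater than $8\log_2w$, and for $t\ge w^5$ the explicit $A_0$ takes $O(K/w^2)$ words. This proves (c).

For (a), store $L$ itself in $K$ words. There are $O(w/\log w)$ powers $t$ of $\Lambda$ up to $K$. For those with $K\ge w^{12}t^3$ use (b), which costs $O(Kw)$ bits in total. For the others use the explicit implementation. Only scales $s\le K$ have blocks, and these satisfy $2^i\ge t^3/K$. The space for one such $t$ is therefore
\[
O\Bigl(K\min\{1,G^3/t\}+K\min\{1,(K/t^3)^{1/4}\}\Bigr)
\]
words. Only $O(1)$ powers of $\Lambda$ satisfy $t\le G^3$ or $K/w^{12}<t^3\le K$, and beyond these ranges the terms decrease geometrically. The sum is $O(K)$. This completes the proof of Lemma~\ref{lem:est}.

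\section{Approximate Quantile and Heavy Hitter Summary Queries}\label{sec:main}

\subsection{The Data Structure}

Let $K_j=\Lambda^j$ for $j=0,1,\dots$, up to the first value that is at least $4n$. For each $j$ build a $K_j$-shallow cutting of $P$. We call its cells the \emph{coarse cells} of \emph{layer} $j$. Their conflict lists have size $O(K_j)$ each and $O(n)$ in total. There are $O(w/\log w)$ layers, so \emph{we can afford $O(n\log w)$ bits per layer}.

For each coarse cell $\Delta$ of layer $j$ and each power of two $\kappa\in(K_j/\Lambda,K_j]$, build a $\kappa$-shallow cutting of $L(\Delta)$ and intersect its cells with $\Delta$. We call the results \emph{fine cells}. A vertex $v$ of such a cell satisfies $P(v)\subseteq L(\Delta)$ and $|P(v)|=O(\kappa)$. For each $\kappa$, there are $O(1+n/\kappa)$ such vertices and their sets $P(v)$ have total size $O(n)$. The geometry of all the cuttings, with point location, takes $O(n)$ words. We also build Lemma~\ref{lem:approxcount}.

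It remains to store the conflict lists and their estimators.

\subsubsection{Storing the Conflict Lists}

For a vertex $v$ and a power of two $\tau$, let $S(v,\tau)$ consist of every $\tau$-th point of $P(v)$ in weight order. We call these points \emph{splitters}. Afshani and Chan~\cite{AC} showed that halfspace ranges can be reported optimally in linear space. We need the following related statement, in which the splitters must be listed without visiting the other points.

\begin{lemma}\label{lem:lists}
With $O(n)$ words, the conflict list of every coarse cell is accessible. In addition, for every vertex $v$ of a fine cell in a coarse cell $\Delta$ and every $\tau$, the points of $S(v,\tau)$ and their positions in $L(\Delta)$ can be listed, in some order, in $O(1+|S(v,\tau)|)$ time.
\end{lemma}

\begin{proof}
There are $O(1)$ layers with $K_j\le w^2$. For them we store the lists explicitly, and we store each splitter as a position of $O(\log w)$ bits. Over all $\kappa\le w^2$ and all $\tau$ this takes $O(n\log^2w)$ bits, plus $\sum_\kappa O((n/\kappa)\log(2\kappa))=O(n)$ words of headers.

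Let $V$ be the set of vertices of the coarse and fine cells of the other layers. Then
\[
M:=|V|=O(n/w^2),\qquad I:=\sum_{v\in V}|P(v)|=O(nw).
\]
Define the \emph{load} of $p\in P$ as the number of $v\in V$ with $p\in P(v)$. In the primal space, this is the number of planes through or above $p$ among the $M$ planes that bound the corresponding halfspaces. We may perturb these planes into general position without changing any $P(v)$.

For each power of two $d<2M$, apply Lemma~\ref{lem:cut}, upside down, to these planes with parameter $d$. Assign each point with load in $(d/2,d]$ to a prism containing it. The points assigned to one prism form a \emph{bucket}. The buckets are disjoint, and we store them as arrays in $O(n)$ words.

Call $(B,v)$ a \emph{pair} if the bucket $B$ meets $P(v)$. A bucket with parameter $d$ is in $O(d)$ pairs, because the plane of $v$ must meet its prism. Hence there are $O(M)$ pairs for each $d$, and $O(Mw)$ pairs in all. Moreover, every point of such a bucket has load greater than $d/2$, so
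\[
\sum_{\text{pairs }(B,v)}|B|=O\Bigl(\sum_{p\in P}\operatorname{load}(p)\Bigr)=O(I).
\]

For each pair and each $\tau$, store $B\cap S(v,\tau)$, if it is nonempty, as a subset of the array $B$ by Lemma~\ref{lem:succ}(a). A subset of size $a$ takes $O(a\log(2+|B|/a))=O(\sqrt{a|B|})$ bits. For fixed $\tau$ the sizes $a$ add up to at most $I/\tau$. By the Cauchy--Schwarz inequality, these subsets take $O(I/\sqrt\tau)$ bits. The sum over $\tau$ is $O(I)$ bits, which is $O(n)$ words.

For each $v$ and $\tau$, keep an array of pointers to its nonempty subsets and their buckets, with running totals of the sizes. These arrays and all headers take $O(Mw^2)=O(n)$ words. We can now list $S(v,\tau)$ in constant time per point, and find the $i$-th listed point in $O(w)$ time.

For each coarse list $L$, store the hash function of Lemma~\ref{lem:succ}(b). It maps a point of $L$ to its position in $O(1)$ time and costs $O(n\log w)$ bits per layer. This gives the positions of the splitters.

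Finally, by~\eqref{eq:cover}, $L$ is the union of $O(1)$ sets $S(v,1)$. Concatenate their listings, and store the indices of the first occurrences in $O(|L|)$ bits. This enumerates $L$ in some order with $O(w)$ time per access. Composing with the hash function gives a permutation of $[|L|]$ that can be evaluated in $O(w)$ time. By Lemma~\ref{lem:succ}(c) we can invert it in $O(w^2)$ time with $O(|L|)$ bits. So $L$ is accessible in weight order.
\end{proof}

\subsubsection{Estimators for All Lists and All Errors}

Lemma~\ref{lem:est}(a) would cost $O(n)$ words per layer. The next lemma pays this price in only $O(1)$ layers per point.

\begin{lemma}\label{lem:all}
With $O(n)$ words we can support the following. Let $\Delta$ be a coarse cell of layer $j$, let $t$ be a power of $\Lambda$, and let $h$ be a query whose dual point $q$ lies in $\Delta$ and has $|P(q)|\le K_j$. After $O(K_j/(tG)+\log n)$ time of preparation, any prefix count $r_h(x)$ of $L(\Delta)$ can be estimated with error $O(t)$ in $O(1)$ time.
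\end{lemma}

\begin{proof}
Put $Z=w^{6C+54}$ and $Y=w^{12}Z^3$, and write $L=L(\Delta)$ and $K=K_j$.

If $|L|<Y$ or $K\ge n$, use Lemma~\ref{lem:est}(a). There are $O(1)$ layers with $K_j\ge n$. The short lists of the other layers take $\sum_jO((n/K_j)\min\{K_j,Y\})=O(n)$ words, because $Y=\Lambda^{O(1)}$.

Now suppose that $|L|\ge Y$ and $K<n$. The layer has $O(n/K)$ lists, so we can afford $O(K\log w)$ bits for $L$. For each of the $O(1)$ values $t\le Z$, use Lemma~\ref{lem:est}(b).

For each $t$ with $Z<t\le|L|$, store a local estimator by Lemma~\ref{lem:est}(c). These take $O(K/w)$ words together. It remains to estimate $r_h$ at the multiples of $s_{\rm loc}$ during the preparation. There is nothing to do if $|L|<s_{\rm loc}$. Otherwise these multiples cut $L$ into
\[
F=O(Kw^8/t^3)
\]
intervals, which we regard as colors.

Call a point \emph{shallow} if its depth in $P$ is at most $K/Z$. Let $D_j$ be the set of points of $P$ whose depth lies in $(K/Z,K]$. Every point of $P(q)$ has depth at most $|P(q)|\le K$. So it is either a shallow point of $L$ or a point of $D_j$. We count the two kinds separately.

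\para{Points of $D_j$.}
Once for the whole layer, build a $K$-shallow cutting of $D_j$ and store each of its lists explicitly, with Lemma~\ref{lem:est}(a). This takes $O(1+|D_j|)$ words. Since $Z=\Lambda^{O(1)}$, each point of $P$ belongs to $O(1)$ of the sets $D_j$. The total over all layers is thus $O(n)$ words.

At query time, locate $q$ in this cutting. We obtain a list $L'\subseteq D_j$ of size $O(K)$ that contains $P(q)\cap D_j$, and we prepare its $t$-estimator. For each multiple $x$ of $s_{\rm loc}$, retrieve the $x$-th point of $L$ and locate it in $L'$ by binary search on the weight order. Since $P(q)\subseteq L$, the estimator gives the contribution of $D_j$ to $r_h(x)$ with error $O(t)$. The time is $O(K/(tG)+\log n+Fw^2)$.

\para{Shallow points.}
The shallow points of $L$ also have depth at most $K/Z$ among themselves. Lemma~\ref{lem:sz} partitions them into $O(Z)$ parts of size $O(K/Z)$ whose simplices have crossing number $O(\sqrt Z\log Z)$. Store the simplices, and store the indices in $L$ of each part by Lemma~\ref{lem:succ}(a). This takes $O(K\log Z)=O(K\log w)$ bits and makes every part accessible.

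Build the shared structure of Lemma~\ref{lem:slow} on each part, for another $O(K\log w)$ bits in total. For each $t$, store the further data of that lemma and the frequency vector of each whole part. As $t>Z$, this takes $O(ZF+K/w^2)=O(K/w^2)$ words for one $t$, and $O(K/w)$ words for all $t$.

At query time, add the vectors of the parts whose simplices lie inside $h$, and apply Lemma~\ref{lem:slow} to the crossed parts. Prefix sums of the result give the exact contribution of the shallow points to $r_h$ at every multiple of $s_{\rm loc}$. The time is
\[
O\Bigl(ZF+\sqrt Z\log Z\,\bigl(w^5F+w^{C+4}(K/Z)^{2/3}F^{1/3}\bigr)\Bigr)
=O\Bigl(\frac{KZw^{13}}{t^3}+\frac{Kw^{C+8}}{tZ^{1/6}}\Bigr).
\]
Since $t>Z\ge w^{14}$ and $Z^{1/6}=w^{C+9}$, this is $O(K/(tw))$. The term $Fw^2$ above satisfies the same bound.

Adding the two contributions and the local estimate gives $r_h(x)$ with error $O(t)$.
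\end{proof}

\subsection{The Query Algorithm}

Let $h$ and $\eps$ be given, let $q$ be the dual point, and let $k=|P(q)|$. By Lemma~\ref{lem:approxcount} we either learn that $k=0$ or find a power of two $\kappa$ with $k\le\kappa<4k$. Let $j$ be the first layer with $K_j\ge\kappa$. Locate the coarse cell $\Delta$ of this layer that contains $q$, and then the fine cell with parameter $\kappa$ that contains $q$. Write $L=L(\Delta)$.

Let $\tau$ be the largest power of two not exceeding $\max\{1,\eps\kappa/c_0\}$, where $c_0$ is a large constant. Then $\kappa/\tau=O(1/\eps)$. List the sets $S(v,\tau)$ for the $O(1)$ vertices $v$ of the fine cell, with their positions in $L$. Radix sort these positions $x$ by the key $\lfloor x/\tau\rfloor$, and keep one splitter for each key.

If $\tau=1$, then by~\eqref{eq:cover} we now have a sorted superset of $P(q)$ of size $O(1/\eps)$. We discard the points outside $h$ and compute either summary exactly.

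Otherwise, let $t$ be the largest power of $\Lambda$ not exceeding $\tau$. Use Lemma~\ref{lem:all} to estimate $r_h$ at every kept splitter. Let $\hat k$ be the estimate of $r_h(|L|)=k$.

\para{Quantiles.}
Define the targets
\[
\rho_0=\eps\hat k/2,\qquad \rho_i=i\eps\hat k\quad(0<i<1/\eps),\qquad \rho_{1/\eps}=(1-\eps/2)\hat k.
\]
For each target, report the weight of the first kept splitter whose estimate reaches it, or of the last one if there is none. The targets are nondecreasing, so one scan suffices.

\para{Heavy hitters.}
Report every color that occurs among the kept splitters. Its estimated frequency is the estimate at its last kept splitter minus the estimate at its first.

\subsection{Analysis}

\para{Correctness.}
Assume $\tau>1$. Then $\tau\le4\eps k/c_0$, and in particular $\eps k\ge c_0/2$. The constants hidden in $O(\tau)$ below do not depend on $c_0$.

An interval of $L$ with no point of $S(v,\tau)$ contains fewer than $\tau$ points of $P(v)$. The sets $P(v)$ of the fine cell cover $P(q)$, and each discarded splitter is within $\tau$ positions of a kept one. Therefore \emph{an interval of $L$ with no kept splitter contains $O(\tau)$ points of $h$}.

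Let $x$ be the position chosen for the target $\rho_i$. All estimates have error $O(\tau)$, and the previous kept splitter, if there is one, has an estimate below $\rho_i$. By the interval property, $|r_h(x)-\rho_i|=O(\tau)$. This also holds when no estimate reaches $\rho_i$, because then $r_h(x)\ge k-O(\tau)$ and $\rho_i\le k+O(\tau)$. For large $c_0$, the value $r_h(x)$ is thus within $\eps k/10$ of $i\eps k$ for $0<i<1/\eps$. For the first and last targets it is within $\eps k/10$ of $\eps k/2$ and $(1-\eps/2)k$, respectively. The reported weight lies between the weights of ranks $r_h(x)$ and $r_h(x)+1$ in $P(q)$. Since $\eps k$ is at least a large constant, the output is an AQS.

For heavy hitters, the points of each color form an interval of $L$. A color with no kept splitter has frequency $O(\tau)<\eps k$. For any other color, only $O(\tau)$ of its points in $h$ lie outside the span of its kept splitters. Its estimate therefore has error $O(\tau)\le\eps k$, and the output is an AHHS.

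\para{Query Time.}
Finding $\kappa$, $\tau$, $t$ and the two cells takes $O(\log n)$ time. By Lemma~\ref{lem:lists}, the $O(\kappa/\tau)$ splitters are listed in $O(1/\eps)$ time. Their keys are $O(\Lambda\kappa/\tau)$, so a two-pass radix sort takes $O(\kappa/\tau+\sqrt{\Lambda\kappa/\tau})=O(1/\eps+\log n)$ time. We have $K_j<\Lambda\kappa$, $t>\tau/\Lambda$ and $G=\Lambda^2$. Hence the preparation in Lemma~\ref{lem:all} takes
\[
O\Bigl(\frac{K_j}{tG}+\log n\Bigr)=O\Bigl(\frac\kappa\tau+\log n\Bigr)=O\Bigl(\frac1\eps+\log n\Bigr)
\]
time. The remaining work is constant per splitter and per reported value.

\para{Space Usage.}
The cuttings and the structures of Lemmas~\ref{lem:approxcount}, \ref{lem:lists} and~\ref{lem:all} each take $O(n)$ words, and none of them depends on $\eps$. This proves Theorem~\ref{thm:main}.

\section{Open Problems}

First, we use packed integers both to save space and to gain a factor of $G$ in time. We do not know whether the bounds of Theorem~\ref{thm:main} are possible without bit packing. It would also be interesting to construct the structure in near-linear time.

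Second, our query time is optimal in the worst case but is not output-sensitive. The question of output sensitivity in~\cite{ACBW} needs a weaker notion of heavy hitter summary to be tractable. With one color and $\eps<1/(2n)$, the single reported frequency determines $|P\cap h|$ exactly. An output-sensitive structure would therefore solve exact halfspace counting in logarithmic time. The version that reports colors without frequencies is not subject to this objection.

Finally, Afshani et al.~\cite{ACBW} ask for simplex summary queries in $O(n^{1-1/d}+1/\eps)$ time with near-linear space. Our method relies on shallow cuttings to reduce a query to a list of comparable size, and it does not settle this question.

\end{document}
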